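\documentclass[12pt,a4paper]{article}
\usepackage[top=3.0cm,bottom=3.0cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,tikz}
\usepackage[font=small,labelfont=bf,width=12.5cm]{caption}

\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\lla}{\mathrm{lla}}
\newenvironment{proofclaim}{\noindent\emph{Proof.}}{\hfill$\blacklozenge$\vspace{0.2cm}}

\begin{document}

\title{{\bf List linear arboricity can exceed linear arboricity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em linear edge-coloring} of a graph is an edge-coloring in which every color class is a disjoint union of paths.
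The {\em linear arboricity} is the minimum number of colors in such a coloring,
and the {\em list linear arboricity} is the minimum list size that guarantees one.
The List Linear Arboricity Conjecture of An and Wu asserts that the two invariants are equal for every graph.
It is known to hold asymptotically and for planar graphs of large maximum degree.

We disprove the conjecture.
For every $k\ge 2$, we construct infinitely many graphs of maximum degree $2k$ that decompose into $k$ linear forests,
but have no linear edge-coloring from certain lists of size $k$.
The graphs can be chosen bipartite and of arbitrarily large girth, and the lists use only $k+1$ colors in total.
For $k=2$, there are also planar examples.
Maximum degree $4$ is the smallest possible, and for that degree the two invariants differ by at most one.

We also treat decompositions into forests of maximum degree at most $d$.
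For $d=1$, the equality of the list and the ordinary invariant is the List Edge Coloring Conjecture,
and with no bound on the degree it is a theorem of Seymour.
We show that the equality fails for every integer $d\ge 2$.
\end{abstract}

\section{Introduction}

A {\em linear forest} is a graph whose components are paths,
and an edge-coloring is {\em linear} if each of its color classes is a linear forest.
The minimum number of colors in a linear edge-coloring of a graph $G$ is the {\em linear arboricity} of $G$, denoted by $\la(G)$.
A color can appear at most twice at a vertex, and so $\la(G)\ge\lceil\Delta(G)/2\rceil$.
In 1980, Akiyama, Exoo, and Harary conjectured that this bound is never far from the truth.

\begin{conjecture}[Akiyama, Exoo, and Harary~\cite{AEH80}]
\label{con:lac}
Every graph $G$ satisfies
$$
	\la(G)\le\left\lceil\frac{\Delta(G)+1}{2}\right\rceil.
$$
\end{conjecture}

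Alon~\cite{Alo88} proved the conjecture asymptotically, and he proved it exactly for graphs of even maximum degree and large girth.
For graphs of maximum degree $\Delta$ and order $n$, Lang and Postle~\cite{LanPos23} obtained the bound $\Delta/2+3\sqrt{\Delta}\log^4\Delta$ (for large $\Delta$),
and Christoph et al.~\cite{Chr25} the bound $\Delta/2+O(\log n)$.
When $\Delta$ is even, the conjecture leaves two possible values.
P\'eroche~\cite{Per84} showed that deciding between them is NP-complete already for $\Delta=4$.

\subsection{List linear arboricity}

Suppose that every edge $e$ of $G$ is given a list $L(e)$ of colors.
A {\em linear $L$-edge-coloring} is a linear edge-coloring in which every edge receives a color from its list.
The {\em list linear arboricity} $\lla(G)$ is the minimum $k$ such that $G$ has a linear $L$-edge-coloring whenever all the lists have size at least $k$.
Equal lists show that $\lla(G)\ge\la(G)$.
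An and Wu, who introduced the notion, proposed the List Linear Arboricity Conjecture (see~\cite{AnWu09,KimPos21}).

\begin{conjecture}[An and Wu]
\label{con:llac}
Every graph $G$ satisfies
$$
	\la(G)=\lla(G)\le\left\lceil\frac{\Delta(G)+1}{2}\right\rceil.
$$
\end{conjecture}

An and Wu~\cite{AnWu09} verified the equality for planar graphs with $\Delta\ge 13$,
and for planar graphs with $\Delta\ge 7$ and no cycle of length $i$, for some $i\in\set{3,4,5}$.
Kim and Postle~\cite{KimPos21} proved that $\lla(G)=(1+o(1))\Delta(G)/2$, so the conjecture is asymptotically true,
and the bound of Lang and Postle~\cite{LanPos23} is valid for lists as well.

There is another reason to expect the equality.
A linear forest is defined by two conditions, and for each of them alone, lists make no difference.
For acyclicity, this is a theorem of Seymour~\cite{Sey98}.
For the degree condition, orient the graph so that all in-degrees and out-degrees are at most $\lceil\Delta/2\rceil$,
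and split every vertex into an incoming and an outgoing part.
Galvin's theorem~\cite{Gal95}, applied to the resulting bipartite graph, shows that lists of size $\lceil\Delta/2\rceil$ suffice.

Our main result is that the equality in Conjecture~\ref{con:llac} fails for every even maximum degree greater than $2$,
even for bipartite graphs of large girth.
To our knowledge, no graph with $\lla(G)>\la(G)$ was known before.

\begin{theorem}
\label{thm:main}
For all integers $k\ge2$ and $g\ge3$, there are infinitely many connected bipartite graphs $G$ of maximum degree $2k$ and girth at least $g$ with
$$
	\la(G)=k \quad\text{and}\quad \lla(G)>k\,.
$$
\end{theorem}

The lists in our proof are $k$-subsets of a set of $k+1$ colors.
The condition $\Delta\ge13$ in the result of An and Wu cannot be dropped either.

\begin{theorem}
\label{thm:planar}
There are infinitely many connected planar graphs $G$ of maximum degree $4$ with
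$$
	\la(G)=2 \quad\text{and}\quad \lla(G)=3\,.
$$
\end{theorem}

The method comes from the work of Lu\v{z}ar, M\'a\v{c}ajov\'a, Sot\'ak, and \v{S}vecov\'a~\cite{LMSS24} on strong edge-colorings.
They showed that some covers of the Petersen graph have strong chromatic index $5$, but cannot be colored from lists of size $5$;
Hasanvand~\cite{Has22} obtained this independently.
In~\cite{LMSS24}, a counting argument forces two pendant edges of a large subgraph to receive the same color in every optimal coloring.
Different $5$-subsets of a set of six colors are then given to different parts of the graph, so that the forced colors do not fit together.
We carry out the same two steps for linear forests.
What is new is a piece that is rigid for every number of colors,
and a cyclic arrangement of such pieces in which the lists permute the colors without a fixed point.
Two related equalities have been refuted very recently:
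the one for total colorings by Noel~\cite{Noe26} (see also~\cite{CGMN26}),
and the one for the intersection of two matroids by Garami~\cite{Gar26}.

Our examples do not contradict the upper bound in Conjecture~\ref{con:llac}, and we do not resolve that bound in general.
For small degrees, it has a short proof.

\begin{theorem}
\label{thm:upper}
Let $G$ be a graph.
\begin{enumerate}[(a)]
	\item If $\Delta(G)\le3$, then $\lla(G)\le2$, and $\lla(G)=\la(G)$.
	\item If $\Delta(G)\le4$, then $\lla(G)\le3$.
\end{enumerate}
\end{theorem}

We claim no priority for Theorem~\ref{thm:upper}.
It is included because it shows that Theorem~\ref{thm:planar} has the smallest possible maximum degree and the largest gap possible for that degree.

\subsection{List arboricity with bounded degree}

For a positive integer $d$, let $a_d(G)$ be the minimum number of forests of maximum degree at most $d$ into which $G$ can be decomposed;
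this invariant was studied by Truszczy\'nski~\cite{Tru91}.
Let $a_{d,l}(G)$ be its list version.
Then $a_1$ is the chromatic index, $a_2$ is the linear arboricity, and $a_d(G)$ is the arboricity of $G$ as soon as $d\ge\Delta(G)$.
The equality $a_{1,l}(G)=a_1(G)$ is the List Edge Coloring Conjecture, which holds for bipartite graphs~\cite{Gal95},
and for $d\ge\Delta(G)$ the equality is Seymour's theorem~\cite{Sey98}.
No fixed value of $d$ between these extremes behaves in the same way.

\begin{theorem}
\label{thm:d}
For all integers $d\ge2$, $k\ge2$, and $g\ge3$, there are infinitely many connected bipartite graphs $G$ of maximum degree $dk$ and girth at least $g$ with
$$
	a_d(G)=k \quad\text{and}\quad a_{d,l}(G)>k\,.
$$
\end{theorem}

Section~\ref{sec:prel} fixes the terminology and introduces the building blocks.
Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}, Theorems~\ref{thm:main} and~\ref{thm:planar} in Section~\ref{sec:lin},
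and Theorem~\ref{thm:d} in Section~\ref{sec:d}.
Section~\ref{sec:conc} collects the questions that remain.

\section{Preliminaries}
\label{sec:prel}

Graphs are finite and simple.
Multigraphs may have parallel edges but no loops, and two parallel edges form a cycle.
We write $[i,j]=\set{i,i+1,\dots,j}$.
In a partial edge-coloring, a color is {\em saturated} at a vertex if it appears on two edges incident with that vertex.
The only external result needed in our proofs is the following.

\begin{theorem}[Hall~\cite{Hal35}]
\label{thm:hall}
Finite sets $A_1,\dots,A_n$ have pairwise distinct representatives if and only if, for every $j$, the union of any $j$ of them has at least $j$ elements.
\end{theorem}

Let $k\ge2$.
A {\em $k$-block} is a graph $B$ together with a partition of its edges into Hamiltonian paths $P_1,\dots,P_k$ whose $2k$ endvertices are all distinct.
We denote the endvertices of $P_j$ by $s_j$ and $t_j$, and call them {\em terminals}.
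The terminals have degree $2k-1$, and the other vertices have degree $2k$.
For example, $K_4$ is a $2$-block, with the paths $s_1s_2t_2t_1$ and $t_2s_1t_1s_2$.

Other colorings of a block may pair the terminals differently, but they all have the same shape.

\begin{lemma}
\label{lem:block}
In every linear edge-coloring of a $k$-block with colors from a $k$-set $A$,
each color class is a Hamiltonian path between two terminals, and each terminal is an endvertex of exactly one of these paths.
\end{lemma}

\begin{proof}
Let $n$ be the order of the block.
It has $k(n-1)$ edges, and a forest in it has at most $n-1$.
Hence each color class is a spanning tree, and therefore a Hamiltonian path.
A vertex that is an endvertex of exactly $j$ of these $k$ paths has degree $2k-j$.
So $j=1$ for the terminals, and $j=0$ for the other vertices.
\end{proof}

In the setting of Lemma~\ref{lem:block}, the {\em label} of a terminal is the color of the path that ends there.
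Every color of $A$ is the label of exactly two terminals.
At a terminal, all the colors of $A$ except the label are saturated.

To obtain blocks of large girth, we use cyclic voltage lifts, a standard tool (see~\cite{GroTuc87}).

\begin{lemma}
\label{lem:girth}
For all $k\ge2$ and $g\ge3$, there is a bipartite $k$-block of girth at least $g$ in which any two terminals are at distance at least $g$,
and in which $s_1,\dots,s_k$ lie in one part and $t_1,\dots,t_k$ in the other.
\end{lemma}

\begin{proof}
Call a multigraph {\em good} if it is bipartite and its edges can be partitioned into $k$ Hamiltonian cycles.
Two vertices joined by $2k$ parallel edges form a good multigraph.
We first show that, for every good multigraph $H$, there is a good multigraph of larger order and larger girth.

Let $X$ and $Y$ be the parts of $H$, let $h$ be its girth, and let $p$ be a prime greater than the number of cycles in $H$.
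Given $\sigma\colon E(H)\to\mathbb{Z}_p$, the {\em voltage} of a closed walk is the sum of $\sigma(e)$ over its steps from $X$ to $Y$,
minus the sum of $\sigma(e)$ over its steps from $Y$ to $X$.
For a uniformly random $\sigma$, a given cycle has voltage $0$ with probability $1/p$.
We can thus fix $\sigma$ so that no cycle has voltage $0$.

Let $H'$ have the vertex set $V(H)\times\mathbb{Z}_p$ and, for every edge $e=xy$ with $x\in X$ and every $i\in\mathbb{Z}_p$,
an edge between $(x,i)$ and $(y,i+\sigma(e))$.
Since $p$ is a prime, the preimage of each cycle of $H$ is a single cycle that is $p$ times as long.
In particular, $H'$ is good.
A cycle of length $\ell$ in $H'$ projects to a closed walk $W$ in $H$ with length $\ell$ and voltage $0$, in which consecutive edges are distinct.
Such a walk contains a cycle, so $\ell\ge h$.
If $\ell=h$, then $W$ is itself a cycle, contrary to the choice of $\sigma$.
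Hence $H'$ has girth greater than $h$.

By repeating this step, we obtain good graphs $H$ of girth at least $g+1$ and arbitrarily large order.
The number of edges with an endvertex at distance less than $g$ from an endvertex of a given edge is bounded in terms of $k$ and $g$,
while each of the $k$ Hamiltonian cycles has $|V(H)|$ edges.
So, if $H$ is large enough, we can greedily choose an edge $s_jt_j$, with $s_j\in X$, from the $j$-th cycle,
in such a way that endvertices of different chosen edges are at distance at least $g$.
Delete the chosen edges.
The result is a $k$-block, and in it $s_j$ and $t_j$ are at distance at least $g$, because $H$ has girth at least $g+1$.
\end{proof}

Fix a $k$-block $B$.
A {\em plug} at a vertex $x$ consists of $x$, a new copy of $B$, and the $k$ edges $xs_1,\dots,xs_k$.
In its {\em standard coloring}, the path $P_j$ and the edge $xs_j$ receive the $j$-th color, so every color class is a path with an endvertex $x$.

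\begin{lemma}
\label{lem:plug}
If the edges of a plug at $x$ are colored from a $k$-set $A$ and no cycle is monochromatic,
then every color of $A$ appears on exactly one of the edges $xs_1,\dots,xs_k$.
\end{lemma}

\begin{proof}
If $B$ has $n$ vertices, then the plug has $n+1$ vertices and $kn$ edges.
Every color class is therefore a spanning tree of the plug, and contains one of the $k$ edges at $x$.
\end{proof}

\section{Upper bounds for maximum degree at most $4$}
\label{sec:upper}

For subcubic graphs, we follow the plan used in~\cite{LMSS24}: the edges of a shortest cycle are colored last.

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
It suffices to prove that $\lla(G)\le2$, since $\la(G)\le1$ only if $G$ is a linear forest, and then every edge-coloring of $G$ is linear.
Let $G$ be a counterexample with the fewest edges, and let $L$ assign lists of size $2$ from which $G$ has no linear edge-coloring.

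If $uv$ is an edge and $v$ has degree $1$, then we color $G-uv$ and give $uv$ a color that is not saturated at $u$.
So $G$ has no vertex of degree $1$, and hence it contains a cycle.
Let $C=v_0\dots v_{n-1}$ be a shortest one, and write $x_i=v_iv_{i+1}$, with indices modulo $n$.
Let $\varphi$ be a linear $L$-edge-coloring of $G-E(C)$.
Each $v_i$ is incident with at most one colored edge; if there is one, let $p_i$ be its color.

\begin{claim}
\label{cl:forced}
There is a color $\alpha$ such that, for every $i$, the color $p_i$ is defined, $p_i\ne\alpha$, and $L(x_i)=\set{\alpha,p_i}$.
\end{claim}

\begin{proofclaim}
Extend $\varphi$ by giving each $x_i$ any color from $L(x_i)$ other than $p_i$.
Then no color appears three times at a vertex.
A monochromatic cycle other than $C$ would contain $x_i$ but not $x_{i-1}$, for some $i$.
Its second edge at $v_i$ would have color $p_i$, which is not the color of $x_i$.
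Since $G$ is a counterexample, it follows that $C$ is monochromatic in every such extension.
So each $x_i$ has only one permitted color, and this color is the same for all $i$.
\end{proofclaim}

Fix $i$, color $x_i$ with $p_i$, and color the other edges of $C$ with $\alpha$.
By Claim~\ref{cl:forced}, the path $C-x_i$ is a component of color $\alpha$, and no color appears three times at a vertex.
As the coloring is not linear, $v_i$ and $v_{i+1}$ must be joined in $\varphi$ by a path of color $p_i$.
The paths obtained for $i=0$ and $i=1$ both contain the only colored edge at $v_1$.
Thus $v_0$, $v_1$, and $v_2$ are three vertices of degree $1$ in the same monochromatic component of $\varphi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
We use induction on the order of $G$.
Let $L$ assign lists of size $3$, let $v$ be a vertex, and let $\varphi$ be a linear $L$-edge-coloring of $G-v$.
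After adding pendant edges with arbitrary lists at $v$ if necessary, we may assume that $v$ is incident with four edges $e_i=vu_i$, $i\in[1,4]$.

A color of $L(e_i)$ is {\em available} for $e_i$ if it is not saturated at $u_i$, and {\em free} for $e_i$ if it does not appear at $u_i$.
At most three edges at $u_i$ are colored.
So either $e_i$ has three available colors, or it has two and at least one of them is free.
We say that $e_i$ and $e_j$ are {\em $c$-joined} if $u_i$ and $u_j$ are the two endvertices of a component of color $c$.
An edge is $c$-joined to at most one other edge, and to none if $c$ is free for it.
It suffices to give the four edges available colors so that no color is used three times and no two $c$-joined edges both receive $c$.

\medskip
\noindent{\bf Case~1.}\quad{\em Three of the edges, say $e_1$, $e_2$, and $e_3$, have the same set $\set{a,b}$ of available colors.}

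If the set of available colors of an edge is $\set{a,b}$, then $a$ or $b$ is free for it.
Hence, among such edges, the pairs that are $a$-joined or $b$-joined are pairwise disjoint.
If the set of available colors of $e_4$ is also $\set{a,b}$, then we can split the four edges into two pairs, neither of which is $a$-joined or $b$-joined.
We color one pair with $a$ and the other with $b$.
Otherwise, we give $e_4$ an available color outside $\set{a,b}$,
we color with $a$ two of the edges $e_1,e_2,e_3$ that are not $a$-joined, and we color the third with $b$.

\medskip
\noindent{\bf Case~2.}\quad{\em No three of the edges have the same $2$-set of available colors.}

By Theorem~\ref{thm:hall}, any three of the edges can receive distinct available colors.
If some edge has a free color, we give it that color, and we give distinct colors to the other three.
So assume that each edge has three available colors.
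If the four sets are not all equal, then Theorem~\ref{thm:hall} provides four distinct colors.
If they are all equal to $\set{a,b,c}$, then we color with $a$ two edges that are not $a$-joined, and we color the other two with $b$ and $c$.
\end{proof}

\section{Graphs $G$ with $\la(G)<\lla(G)$}
\label{sec:lin}

Throughout this section, $k\ge2$ and $m\ge k+1$.
We first construct a multigraph with the required coloring properties.
Then we replace each of its edges by a simple graph that behaves like an edge.

The multigraph $M=M_{k,m}$ consists of $m$ {\em units}, indexed by $i\in[1,m]$, where the index $m+1$ stands for $1$.
The vertices of the $i$-th unit are $a_i,b_i,c_i,d_i,u_i,u_i',w_i,w_i'$.
Its edges are given in the following table (see also Figure~\ref{fig:unit}).
$$
\begin{array}{c|l}
	\text{multiplicity} & \text{pairs of vertices}\\ \hline
	k & a_id_i,\quad b_ic_i,\quad u_iu_i',\quad w_iw_i'\\
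	k-1 & a_ib_i,\quad c_iw_i,\quad u_id_{i+1}\\
	1 & c_id_i,\quad b_iu_i,\quad w_ia_{i+1}
\end{array}
$$
The vertices $u_i'$ and $w_i'$ have degree $k$, and all the others have degree $2k$.
The multigraph is connected, and it is bipartite, with the vertices $a_i,c_i,u_i,w_i'$ forming one part.
The rigid piece is the quadrilateral $a_ib_ic_id_i$.
For $k=2$, it was suggested by Kotzig's correspondence~\cite{Kot57} between Hamiltonian cycles of a cubic graph and Hamiltonian decompositions of its line graph.

\begin{figure}[htp!]
\centering
\begin{tikzpicture}[scale=1.15,
	v/.style={circle,fill,inner sep=1.8pt},
	o/.style={circle,draw,inner sep=1.8pt},
	every node/.style={font=\small}]
	\node[v,label=above left:$a_i$] (a) at (0,1.6) {};
	\node[v,label=above:$b_i$] (b) at (2.2,1.6) {};
	\node[v,label=below:$c_i$] (c) at (2.2,0) {};
	\node[v,label=below left:$d_i$] (d) at (0,0) {};
	\node[v,label=below:$u_i$] (u) at (4.4,1.6) {};
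	\node[v,label=above:$w_i$] (w) at (4.4,0) {};
	\node[v,label=right:$u_i'$] (uu) at (4.4,2.7) {};
	\node[v,label=right:$w_i'$] (ww) at (4.4,-1.1) {};
	\node[o,label=right:$d_{i+1}$] (dn) at (6.6,1.6) {};
	\node[o,label=right:$a_{i+1}$] (an) at (6.6,0) {};
	\draw[line width=2pt] (a) -- node[left] {$k$} (d);
	\draw[line width=2pt] (b) -- node[right] {$k$} (c);
	\draw[line width=2pt] (u) -- node[left] {$k$} (uu);
	\draw[line width=2pt] (w) -- node[left] {$k$} (ww);
	\draw[dashed,thick] (a) -- node[above] {$k-1$} (b);
	\draw[dashed,thick] (c) -- node[below] {$k-1$} (w);
	\draw[dashed,thick] (u) -- node[above] {$k-1$} (dn);
	\draw (d) -- node[below] {$1$} (c);
	\draw (b) -- node[above] {$1$} (u);
	\draw (w) -- node[below] {$1$} (an);
\end{tikzpicture}
\caption{The $i$-th unit of $M_{k,m}$, with the multiplicities of its edges. The two white vertices belong to the next unit.}
\label{fig:unit}
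\end{figure}

\begin{lemma}
\label{lem:Mcol}
The multigraph $M$ has a linear edge-coloring with $k$ colors.
\end{lemma}

\begin{proof}
Use all the colors of $[1,k]$ on each pair in the first row of the table,
the colors of $[1,k-1]$ on each pair in the second row, and the color $k$ on the third row.
The color $k$ forms the $m$ vertex-disjoint paths
$$
	w_i'\,w_i\,a_{i+1}\,d_{i+1}\,c_{i+1}\,b_{i+1}\,u_{i+1}\,u_{i+1}'\,,
$$
and each other color forms the $m$ vertex-disjoint paths
$$
	u_i'\,u_i\,d_{i+1}\,a_{i+1}\,b_{i+1}\,c_{i+1}\,w_{i+1}\,w_{i+1}'\,.\qedhere
$$
\end{proof}

Now define the $k$-sets
$$
	A_i=[1,k+1]\setminus\set{i}\ \text{ for } i\in[1,k+1],
	\qquad
	A_i=[1,k]\ \text{ for } i\in[k+2,m].
$$
We call an edge-coloring of $M$ {\em admissible} if
\begin{enumerate}[(i)]
	\item every edge of the $i$-th unit has a color from $A_i$;
	\item no cycle is monochromatic; and
	\item at every vertex of the $i$-th unit, each color of $A_i$ appears at most twice.
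\end{enumerate}
Every linear edge-coloring that satisfies (i) is admissible.
The slightly weaker form of (iii) will be useful in Section~\ref{sec:d}.

\begin{lemma}
\label{lem:Mlist}
The multigraph $M$ has no admissible edge-coloring.
\end{lemma}

\begin{proof}
Suppose that it has one, and let $\alpha_i\in A_i$ be the color of the edge $c_id_i$.
By (ii), parallel edges have distinct colors.
In particular, every pair of multiplicity $k$ in the $i$-th unit carries all the colors of $A_i$.

\begin{claim}
\label{cl:sat}
The edges of the $i$-th unit saturate every color of $A_i\setminus\set{\alpha_i}$ at $a_i$ and at $b_i$,
and they saturate $\alpha_i$ at $c_i$ and at $d_i$.
\end{claim}

\begin{proofclaim}
There is a path $a_id_ic_ib_i$ of color $\alpha_i$, which gives the second statement.
By (ii), none of the $k-1$ edges $a_ib_i$ has color $\alpha_i$, so their colors are exactly those of $A_i\setminus\set{\alpha_i}$.
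Each of these colors also appears on an edge $a_id_i$ and on an edge $b_ic_i$.
\end{proofclaim}

\begin{claim}
\label{cl:out}
The edges $u_id_{i+1}$ carry all the colors of $A_i\setminus\set{\alpha_i}$, and the edge $w_ia_{i+1}$ has color $\alpha_i$.
\end{claim}

\begin{proofclaim}
By Claim~\ref{cl:sat} at $b_i$, the edge $b_iu_i$ has color $\alpha_i$.
This edge and one of the edges $u_iu_i'$ saturate $\alpha_i$ at $u_i$.
So the $k-1$ edges $u_id_{i+1}$ use the remaining $k-1$ colors of $A_i$.

By Claim~\ref{cl:sat} at $c_i$, the $k-1$ edges $c_iw_i$ carry the colors of $A_i\setminus\set{\alpha_i}$.
Together with the edges $w_iw_i'$, they saturate these colors at $w_i$.
Only $\alpha_i$ is left for $w_ia_{i+1}$.
\end{proofclaim}

\begin{claim}
\label{cl:step}
If $\alpha_i\in A_{i+1}$, then $\alpha_{i+1}=\alpha_i$.
Otherwise, $\alpha_{i+1}$ is the unique color of $[1,k+1]\setminus A_i$.
\end{claim}

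\begin{proofclaim}
We compare Claim~\ref{cl:out} for the $i$-th unit with Claim~\ref{cl:sat} for the next one.
Condition (iii) at $a_{i+1}$ and at $d_{i+1}$ gives, respectively,
$$
	\alpha_i\notin A_{i+1}\setminus\set{\alpha_{i+1}}
	\quad\text{and}\quad
	\alpha_{i+1}\notin A_i\setminus\set{\alpha_i}.
$$
If $\alpha_i\in A_{i+1}$, the first relation yields $\alpha_i=\alpha_{i+1}$.
If $\alpha_i\notin A_{i+1}$, then $\alpha_{i+1}\ne\alpha_i$, and the second relation yields $\alpha_{i+1}\notin A_i$.
\end{proofclaim}

We follow the color once around the units, using Claim~\ref{cl:step} at every step.
Let $j=\alpha_1$, so $j\in[2,k+1]$.
The color $j$ belongs to $A_1,\dots,A_{j-1}$, but not to $A_j$.
Hence $\alpha_1=\dots=\alpha_{j-1}=j$ and $\alpha_j=j-1$.
The color $j-1$ belongs to $A_j,\dots,A_m$, and so $\alpha_m=j-1$.

It remains to pass from the last unit to the first.
If $j\ge3$, then $j-1\in A_1$, and we obtain $\alpha_1=j-1$.
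If $j=2$, then $\alpha_m=1\notin A_1$, and $\alpha_1$ is the color missing from $A_m$, which is $k+1\ge3$.
In both cases $\alpha_1\ne j$, a contradiction.
\end{proof}

Next, we remove the parallel edges and the short cycles.
Fix a $k$-block $B$.
A {\em link} between vertices $x$ and $y$ consists of $x$, $y$, a new copy of $B$ (the {\em central block}),
two new vertices $p$ and $q$ with a plug at each of them, and the edges
$$
	xs_k,\qquad yt_k,\qquad pq,\qquad ps_j \ \text{ and }\ qt_j \quad\text{for } j\in[1,k-1],
$$
where $s_j$ and $t_j$ are the terminals of the central block.
In the link, $x$ and $y$ have degree $1$, the vertices $p$ and $q$ have degree $2k$, and no vertex has larger degree.

\begin{lemma}
\label{lem:link}
Let $A$ be a set of $k$ colors, and consider a link between $x$ and $y$.
\begin{enumerate}[(a)]
	\item Every linear edge-coloring of the link with colors from $A$ contains a monochromatic path from $x$ to $y$.
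	\item For every $\alpha\in A$, the link has a linear edge-coloring with colors from $A$ in which this path has color $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\alpha$ be the color of $pq$.
By Lemma~\ref{lem:plug}, each color of $A$ appears once at $p$ within the plug, so the other $k$ edges at $p$ have distinct colors.
The color of $ps_j$ is the label of $s_j$.
Hence the labels of $s_1,\dots,s_{k-1}$ are exactly the colors of $A\setminus\set{\alpha}$.
The same argument at $q$ applies to $t_1,\dots,t_{k-1}$.
Every color is the label of exactly two terminals, so both $s_k$ and $t_k$ have label $\alpha$.
Thus $xs_k$ and $yt_k$ have color $\alpha$, and by Lemma~\ref{lem:block}, a path of color $\alpha$ joins $s_k$ to $t_k$ in the central block.

(b) Write $A=\set{\gamma_1,\dots,\gamma_k}$ with $\gamma_k=\alpha$, and give both plugs the standard coloring.
For $j<k$, use $\gamma_j$ on the path $P_j$ of the central block and on $ps_j$ and $qt_j$.
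Use $\alpha$ on $P_k$, $xs_k$, $yt_k$, and $pq$.
For $j<k$, the color $\gamma_j$ forms one path, which runs from one plug through the central block to the other plug.
The color $\alpha$ forms two disjoint paths: one from $x$ to $y$, and one from plug to plug through $pq$.
\end{proof}

Let $G_m(B)$ be obtained from $M_{k,m}$ by replacing every edge with a link between its endvertices.
It is a connected simple graph of maximum degree $2k$, and its order grows with $m$.
Let $L$ assign the list $A_i$ to all the edges of the links that replace the edges of the $i$-th unit.
The {\em home list} of a vertex is $A_i$ if it is a vertex of the $i$-th unit or a new vertex of one of these links.

\begin{lemma}
\label{lem:G}
The graph $G=G_m(B)$ has $\la(G)=k$.
It has no edge-coloring from the lists $L$ in which no cycle is monochromatic and, at every vertex, each color of the home list appears at most twice.
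In particular, $\lla(G)>k$.
\end{lemma}

\begin{proof}
Since $\Delta(G)=2k$, we have $\la(G)\ge k$.
Take the coloring of $M$ from Lemma~\ref{lem:Mcol}.
Color each link by Lemma~\ref{lem:link}(b), so that the path between its ends has the color of the edge it replaces.
Every color class of $G$ then consists of a subdivision of a color class of $M$, together with further paths that are disjoint from it and from each other.
So $\la(G)=k$.

Suppose that $G$ has a coloring as in the second statement.
All the edges at a new vertex of a link are colored from the home list of that vertex, and the two ends have degree $1$ in the link.
The coloring of each link is therefore linear.
By Lemma~\ref{lem:link}(a), the link contains a monochromatic path between its ends; give the color of this path to the corresponding edge of $M$.
A monochromatic cycle in $M$ would yield one in $G$, and each color appears at a vertex of $M$ equally often in $M$ and in $G$.
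We have thus obtained an admissible coloring of $M$, contrary to Lemma~\ref{lem:Mlist}.
\end{proof}

The two theorems now follow from suitable choices of the block.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B$ be the block from Lemma~\ref{lem:girth}, and let $G=G_m(B)$ for any $m\ge k+1$.
By Lemma~\ref{lem:G}, we only have to check that $G$ is bipartite and has girth at least $g$.

A plug is bipartite, because $s_1,\dots,s_k$ lie in the same part of $B$.
In a link, place $y$ and $q$ in the part that contains the terminals $s_j$ of the central block, and place $x$ and $p$ in the other part.
The plugs are attached at single vertices, so this extends to a bipartition of the link in which $x$ and $y$ lie in different parts.
Since $M$ is bipartite, so is $G$.

If we delete the vertices of all the copies of $B$, then only the edges $pq$ remain, and they form a matching.
So every cycle of $G$ meets a copy of $B$.
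The edges leaving this copy are incident with terminals, at most one with each.
Hence the cycle either lies in the copy or contains a path in it between two distinct terminals.
In both cases, its length is at least $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Let $k=2$, let $m\ge4$ be even, and let $G=G_m(K_4)$.
By Lemma~\ref{lem:G} and Theorem~\ref{thm:upper}(b), we have $\la(G)=2$ and $\lla(G)=3$.

Since $m$ is even, $M$ contains the two disjoint cycles
$$
	a_1b_1u_1\,d_2c_2w_2\,a_3b_3u_3\dots d_mc_mw_m
	\quad\text{and}\quad
	d_1c_1w_1\,a_2b_2u_2\,d_3c_3w_3\dots a_mb_mu_m\,.
$$
Draw them as concentric circles.
The edges $a_id_i$ and $b_ic_i$ can be drawn as rungs between the circles, and each of $u_i'$ and $w_i'$ has only one neighbor.
So $M$ is planar.

Consider a link between $x$ and $y$ with the edge $xy$ added.
Apart from the plugs, it is a copy of $K_4$ with the paths $s_2xyt_2$ and $s_1pqt_1$, which can be drawn alongside the edges $s_2t_2$ and $s_1t_1$.
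Each plug is a copy of $K_4$ with a path of length $2$ alongside an edge, and it is attached at a single vertex.
This graph is therefore planar, and so the link has a plane drawing with $x$ and $y$ on the outer face.
Substituting such drawings for the edges of $M$ gives a plane drawing of $G$.
\end{proof}

\section{Graphs $G$ with $a_d(G)<a_{d,l}(G)$}
\label{sec:d}

By Lemma~\ref{lem:plug}, a plug takes up one unit of degree in each color of its list.
This lets us reduce every $d\ge2$ to the case $d=2$.

\begin{proof}[Proof of Theorem~\ref{thm:d}]
Let $B$ be the block from Lemma~\ref{lem:girth}, let $G=G_m(B)$ for any $m\ge k+1$,
and let $G'$ be obtained by attaching $d-2$ new plugs at every vertex of $G$.
Then $G'$ is connected and has maximum degree $dk$.
Each new plug is bipartite, has girth at least $g$, and is attached at a single vertex.
Hence $G'$ is bipartite and has girth at least $g$.

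Combine a linear edge-coloring of $G$ with $k$ colors and the standard colorings of the new plugs.
Every color class is a linear forest in $G$ with $d-2$ pendant paths attached at each vertex, so it is a forest of maximum degree at most $d$.
Since $\Delta(G')=dk$, we conclude that $a_d(G')=k$.

Extend the list assignment $L$ to $G'$ by giving the edges of each new plug the home list of the vertex at which it is attached.
Suppose that $G'$ has an edge-coloring from these lists in which every color class is a forest of maximum degree at most $d$.
By Lemma~\ref{lem:plug}, at every vertex of $G$, each color of the home list appears $d-2$ times on the new plugs,
and so at most twice on the edges of $G$.
This contradicts Lemma~\ref{lem:G}, and hence $a_{d,l}(G')>k$.
\end{proof}

\section{Conclusion}
\label{sec:conc}

We have shown that the equality in Conjecture~\ref{con:llac} is false.
The part of the conjecture that survives is the list version of Conjecture~\ref{con:lac}.

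\begin{conjecture}[An and Wu]
\label{con:weak}
Every graph $G$ satisfies
$$
	\lla(G)\le\left\lceil\frac{\Delta(G)+1}{2}\right\rceil.
$$
\end{conjecture}

If this is true, then $\lla(G)\le\la(G)+1$ for every graph, and the two invariants agree whenever $\Delta(G)$ is odd.
Theorem~\ref{thm:main} would then give both the largest possible gap and the complete list of maximum degrees for which a gap occurs.
Theorem~\ref{thm:upper} covers $\Delta\le4$, which leaves the following as the next case.

\begin{question}
Does every graph of maximum degree $5$ have list linear arboricity $3$?
\end{question}

For $k\ge3$, we have not determined the list linear arboricity of our examples.
It would be $k+1$ if Alon's result for large girth~\cite{Alo88} extended to lists.

\begin{question}
Is there, for every $k$, an integer $g$ such that every graph $G$ of maximum degree $2k$ and girth at least $g$ satisfies $\lla(G)\le k+1$?
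\end{question}

For planar graphs, the equality fails for $\Delta=4$ by Theorem~\ref{thm:planar}, and it holds for $\Delta\ge13$ by~\cite{AnWu09}.

\begin{problem}
Determine the smallest $D$ such that $\lla(G)=\la(G)$ for all planar graphs $G$ with $\Delta(G)\ge D$.
\end{problem}

Finally, our construction does not extend to $d=1$, that is, to the List Edge Coloring Conjecture.
It depends on the quadrilateral $a_ib_ic_id_i$, which passes the same color to four different vertices.
In proper edge-colorings with at least two colors, one cannot force even three pendant edges to agree.
Indeed, the two-colored path that starts with one of them contains at most one of the other two, and its two colors can be exchanged.

\end{document}
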